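\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\s}{\mathbb S}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\nul}{Nullity}

\begin{document}

\title{Index, nullity and rigidity of biharmonic maps from tori and products into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montaldo, Oniciuc and Ratto conjectured, and Siffert proved, that the standard proper biharmonic maps from the square torus to $\s^2$ have nullity $5$. We determine the nullity of the corresponding maps on every rectangular torus: it is $3$, $5$ or $7$, and we say exactly when each value occurs. We also bound the nullity uniformly over all flat $2$-tori. For the index we prove a two-term asymptotic formula in the winding number $k$, whose second term has order $k^{3/4}$. In higher dimensions we compute the full index and nullity of the analogous maps $\s^p(R)\times\Sigma\to\s^{p+1}$ for every $p\geq2$, every $R>0$ and every closed manifold $\Sigma$. Finally, we show that the maps on the square torus are isolated up to rotations, so that only three of their five null directions are integrable.
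\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:M\to N$ be a smooth map between Riemannian manifolds, with $M$ closed, and let $\tau(\varphi)$ be its tension field. The map is \emph{harmonic} if $\tau(\varphi)=0$, and \emph{biharmonic} if it is a critical point of the \emph{bienergy}
\[
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,dv_M .
\]
A biharmonic map which is not harmonic is called \emph{proper}. By the work of Jiang \cite{Jiang}, the Hessian of $E_2$ at a biharmonic map is represented by a self-adjoint elliptic operator $I_2$ of order four on the sections of $\varphi^{-1}TN$. The number of its negative eigenvalues, counted with multiplicity, is $\Index(\varphi)$, and the dimension of its kernel is $\nul(\varphi)$. Both numbers are unchanged by homotheties of $M$.

All the maps considered here have the form
\begin{equation}\label{phi}
\varphi=\frac1{\sqrt2}\,(u,1):M\to\s^{p+1}\subset\R^{p+1}\times\R ,
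\end{equation}
where $u:M\to\s^p$ is harmonic and $|du|^2$ is a positive constant. They are proper biharmonic. For the small hypersphere, where $u$ is the identity, the index is $1$ and the nullity is $(p+1)(p+2)/2$; see \cite{LO}. The Clifford torus in $\s^4$ was treated in \cite{MOR2}.

Our starting point is the paper \cite{MOR} of Montaldo, Oniciuc and Ratto, who found the spectrum of $I_2$ for $u=e^{ik\gamma}$ on the square torus. Their main theorem expresses the index and the nullity through two counting functions, which they evaluated by computer. They conjectured that the nullity is $5$ for every $k$. Siffert \cite{Sif} recently proved this by showing that any further null mode would give a rational point on an elliptic curve of rank zero. For the family $\s^p(R)\times\s^1\to\s^{p+1}$, only the index and nullity with respect to equivariant variations were computed in \cite{MOR}.

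We go beyond these results in four directions: other flat metrics, the growth of the index, higher dimensions, and the integrability of the kernel. We describe the first three in the examples below and prove them in Section~\ref{proofs}. The fourth is the subject of Section~\ref{rigidity}, where we show that the maps of \cite{MOR} on the square torus admit no biharmonic deformations other than rotations. Throughout, $\N^*$ is the set of positive integers and $\Delta$ is the nonnegative Laplacian.

\begin{example}[Rectangular tori]
For $k\in\N^*$ and $r>0$ let
\[
\varphi_{k,r}:\big(\s^1\times\s^1,\ d\gamma^2+r^2d\vartheta^2\big)\to\s^2,\qquad
\varphi_{k,r}(\gamma,\vartheta)=\frac1{\sqrt2}(\cos k\gamma,\sin k\gamma,1).
\]
The maps of \cite{MOR,Sif} are those with $r=1$. The second variation is governed by the polynomial
\begin{equation}\label{F}
F(X,Y)=(L^2+L+2X)(L^2+2X-1)-8XL^2,\qquad L=X+Y,
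\end{equation}
and by the bounded plane domain
\[
\Omega=\{(x,y)\in\R^2: F(x^2,y^2)<0\}\cup\{(0,0)\}.
\]

\begin{theorem}\label{th:nullity}
For all $k\in\N^*$ and all $r>0$,
\[
\nul(\varphi_{k,r})=
\begin{cases}
5&\text{if } kr\in\N^*,\\[2pt]
7&\text{if } F\big(\frac{m^2}{k^2},\frac{n^2}{k^2r^2}\big)=0\text{ for some } m,n\in\N^*,\\[2pt]
3&\text{otherwise.}
\end{cases}
\]
In the second case the pair $(m,n)$ is unique, and $r^2$ is an algebraic number of degree $3$ or $4$. In particular, the first two cases exclude each other.
\end{theorem}

\begin{remark}
The value $7$ occurs for every $k$, and the radii at which it occurs for some $k$ are dense. Indeed, $F(1,Y)=Y(Y^3+5Y^2+4Y-2)$ has a positive root $\nu_1$, and one may take $m=k$ and $r=n/(k\sqrt{\nu_1})$.

When $r^2$ is rational, the theorem follows from Siffert's list of rational points. For other radii the null modes are no longer rational points, and one must rule out coincidences between different modes. The new ingredient is that the same elliptic curve also controls the factorisations of $F(X,\cdot)$ into two quadratics.
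\end{remark}

Let $|\Omega|$ be the area of $\Omega$ and let $\zeta(s,\theta)$ be the Hurwitz zeta function.

\begin{theorem}\label{th:index}
Fix $r>0$ and put $\theta=kr+1-\lceil kr\rceil\in(0,1]$. As $k\to\infty$,
\[
\Index(\varphi_{k,r})=|\Omega|\,r\,k^2+4\Big(\frac4{3r}\Big)^{1/4}\zeta\big(-\tfrac14,\theta\big)\,k^{3/4}+O(k^{2/3}).
\]
In particular, on the square torus,
\begin{equation}\label{square}
\Index(\varphi_{k,1})=|\Omega|\,k^2+4\Big(\frac43\Big)^{1/4}\zeta\big(-\tfrac14\big)\,k^{3/4}+O(k^{2/3}).
\end{equation}
\end{theorem}

Since $\zeta(-1/4)<0$, the difference $\Index(\varphi_{k,1})-|\Omega|k^2$ has exact order $k^{3/4}$. The second term comes from two flat points of $\partial\Omega$. This mechanism is classical in lattice point theory; see \cite{Randol,CdV,Kr}.

\begin{remark}
The following numerical comments are not used in the proofs. One finds $|\Omega|\simeq3.720$, and the second coefficient in \eqref{square} is about $-1.377$. For $k=10$ and $k=17$ the two terms give about $364$ and $1064$, and the table in \cite{MOR} lists $365$ and $1065$. For $k=155$ they give about $89310$, whereas the table lists $88433$. The difference is close to the number of negative modes with $|m|>k$, which suggests that these were left out of that entry. Such modes do exist, for instance $(k,m,n)=(30,31,12)$.
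\end{remark}
\end{example}

\begin{example}[Arbitrary flat tori]
Let $\T$ be any flat $2$-torus and $u:\T\to\s^1$ any nonconstant harmonic map. After a homothety we can choose Euclidean coordinates $z=(z_1,z_2)$ on the universal cover in which $u=e^{iz_1}$. Let
\[
\Lambda=\{\xi\in\R^2: e^{i\langle\xi,z\rangle}\text{ is well defined on }\T\}.
\]
This is a lattice containing $(1,0)$. For $\varphi_{k,r}$ it is $\frac1k\Z\times\frac1{kr}\Z$. The gradient lines of $u$ are closed if and only if $\Lambda\subset\Q\times\R$. This holds, for example, for every $u$ on the square torus and on the hexagonal torus.

\begin{theorem}\label{th:flat}
Let $\varphi:\T\to\s^2$ be the map \eqref{phi} associated with $u$.
\begin{enumerate}
\item[(i)] If the gradient lines of $u$ are closed, then $\nul(\varphi)\in\{3,5,7\}$.
\item[(ii)] If some point of $\Lambda$ has a transcendental coordinate, then $\nul(\varphi)\in\{3,5\}$.
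\item[(iii)] In all cases, $\nul(\varphi)\leq57$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound in (i) is sharp, but we do not claim that $57$ is. There is no uniform bound in dimension three. On $\s^1\times\s^1\times\s^1$, with $u=e^{ik\gamma}$, the computation in Proposition~\ref{prop:count} gives a null mode for each integer solution of $n_1^2+n_2^2=k^2$.
\end{remark}
\end{example}

\begin{example}[Products with a sphere]
Let $p\geq2$ and $R>0$. Let $\Sigma$ be a closed connected Riemannian manifold with Laplace eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. Consider
\[
\Phi:\s^p(R)\times\Sigma\to\s^{p+1},\qquad \Phi(R\gamma,\vartheta)=\frac1{\sqrt2}(\gamma,1).
\]
Let $\nu_p$ be the unique positive root of
\begin{equation}\label{cubic}
c_p(\nu)=\nu(\nu+2)(\nu+p+2)-2p^2(\nu+1).
\end{equation}

\begin{theorem}\label{th:product}
We have
\begin{align*}
\Index(\Phi)&=\#\{i:R^2\lambda_i<p\}+(p+1)\,\#\{i:0<R^2\lambda_i<\nu_p\},\\
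\nul(\Phi)&=\tfrac{(p+1)(p+2)}2+\#\{i:R^2\lambda_i=p\}+(p+1)\,\#\{i:R^2\lambda_i=\nu_p\}.
\end{align*}
The number $\nu_p$ is irrational. In particular, for $\Sigma=\s^1$,
\begin{align*}
\Index(\Phi)&=2\Big\lceil\frac{\sqrt p}R\Big\rceil-1+2(p+1)\Big(\Big\lceil\frac{\sqrt{\nu_p}}R\Big\rceil-1\Big),\\
\nul(\Phi)&=\frac{(p+1)(p+2)}2+
\begin{cases}
2&\text{if }\sqrt p/R\in\N^*,\\
2(p+1)&\text{if }\sqrt{\nu_p}/R\in\N^*,\\
0&\text{otherwise.}
\end{cases}
\end{align*}
\end{theorem}

\begin{remark}
The term $2\lceil\sqrt p/R\rceil-1$ is the reduced index computed in \cite[Section 3]{MOR}. Thus the reduced index equals the full index exactly when $R^2\geq\nu_p$.
\end{remark}
\end{example}

\section{Proof of the results}\label{proofs}

Away from the poles, write a map into $\s^{p+1}$ as $(\sin\alpha\;u,\cos\alpha)$ with $u:M\to\s^p$. A variation field along \eqref{phi} is then a pair $(V,f)$, where $V$ is a section of $u^{-1}T\s^p$ and $f$ is the coefficient of $\partial/\partial\alpha$. Let $J$ be the Jacobi operator of the Dirichlet energy at $u$.

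\begin{proposition}\label{prop:hess}
Let $u$ be harmonic with $|du|^2=K$ constant. Then the Hessian of $E_2$ at the map \eqref{phi} is the quadratic form
\begin{equation}\label{H}
H(V,f)=\int_M\Big[\big(\Delta f+\langle du,\nabla V\rangle\big)^2+\tfrac12\big|JV-2\,du(\nabla f)\big|^2+\tfrac K2\langle JV,V\rangle-K^2f^2\Big]dv_M .
\end{equation}
\end{proposition}

\begin{proof}
The target metric is $\sin^2\alpha\,g_{\s^p}+d\alpha^2$. The tension field of $(\sin\alpha\;u,\cos\alpha)$, for arbitrary $\alpha$ and $u$, therefore gives
\begin{equation}\label{E2}
2E_2=\int_M\Big[\big(\Delta\alpha+\tfrac12\sin2\alpha\,|du|^2\big)^2+\big|\sin\alpha\;\tau(u)+2\cos\alpha\;du(\nabla\alpha)\big|^2\Big]dv_M .
\end{equation}
Take $\alpha_t=\pi/4+tf$ and $u_t=\exp_u(tV)$. Then
\[
\tau(u_t)=-tJV+O(t^2),\qquad |du_t|^2=K+2t\langle du,\nabla V\rangle+t^2q+O(t^3).
\]
The first and second variation formulas for the energy give $\int\langle du,\nabla V\rangle=0$ and $\int q=\int\langle JV,V\rangle$. The two expressions squared in \eqref{E2} become
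\[
\tfrac K2+t\big(\Delta f+\langle du,\nabla V\rangle\big)+t^2\big(\tfrac q2-Kf^2\big)+O(t^3),\qquad
-\tfrac t{\sqrt2}\big(JV-2\,du(\nabla f)\big)+O(t^2).
\]
So the coefficient of $t$ in $2E_2$ vanishes, and the coefficient of $t^2$ is \eqref{H}.
\end{proof}

We shall use three other forms of \eqref{F}:
\begin{align}
F&=Y^4+(4X+1)Y^3+(6X^2-X-1)Y^2+(4X^3-5X^2-1)Y\label{FY}\\
&\qquad+X(X-1)(X^2-2X+3),\nonumber\\
F&=L^4+L^3-(4X+1)L^2+(2X-1)L+4X^2-2X,\label{FL}\\
4F&=Z^2-D(L),\label{FZ}
\end{align}
where
\[
Z=4X-2L^2+L-1,\qquad D(L)=-8L^3+9L^2+2L+1 .
\]
The coordinates $(L,Z)$ are those of \cite{Sif}.

\begin{lemma}\label{lem:shape}
There is a continuous even function $\omega$ on $[-1,1]$, positive and real analytic on $(-1,1)$, with $\omega(0)=1$ and $\omega(\pm1)=0$, such that
\[
\Omega=\{|y|<1,\ |x|<\omega(y)\},\qquad \{F(x^2,y^2)=0\}=\partial\Omega\cup\{(0,0)\}.
\]
Moreover, $F_X(\omega(y)^2,y^2)>0$ for $|y|<1$. Near $y=1$,
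\begin{equation}\label{flatpoint}
\omega(y)=\big(\tfrac43(1-y)\big)^{1/4}h\big(\sqrt{1-y}\big),
\end{equation}
where $h$ is analytic at $0$ and $h(0)=1$.
\end{lemma}

\begin{proof}
For $X,Y\geq0$ we have $F_{XX}=12L^2-18X-10Y+10\geq12L^2-18L+10>0$. Also
\[
F(0,Y)=Y(Y-1)(Y+1)^2,\qquad F_X(0,Y)=(Y-1)(4Y^2+3Y+3).
\]
Hence, if $Y\geq1$, then $F(X,Y)>0$ for all $X>0$. If $0\leq Y<1$, then $F(\cdot,Y)$ has exactly one positive root, and $F_X>0$ there. This root is $1$ for $Y=0$. It is analytic in $Y$ and tends to $0$ as $Y\to1$. We call it $\omega(y)^2$, where $Y=y^2$.

Since $F_Y(0,1)=4$ and $F(X,1)=6X^2+O(X^3)$, near $(0,1)$ the curve $F=0$ is an analytic graph $Y=1-\frac32X^2+O(X^3)$. Thus $1-y=\frac34X^2+O(X^3)$, and inverting gives \eqref{flatpoint}.
\end{proof}

The next statement is the Fourier decomposition of \cite{MOR}, written for an arbitrary lattice.

\begin{proposition}\label{prop:count}
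For the map $\varphi$ of Theorem~\ref{th:flat},
\[
\Index(\varphi)=\#(\Lambda\cap\Omega),\qquad \nul(\varphi)=1+\#(\Lambda\cap\partial\Omega).
\]
\end{proposition}

\begin{proof}
Here $K=1$. Writing $V=g\,iu$, formula \eqref{H} becomes
\[
H=\int_\T\Big[(\Delta f+g_{z_1})^2+\tfrac12(\Delta g-2f_{z_1})^2+\tfrac12g\Delta g-f^2\Big].
\]
The constant pairs $(g,f)$ contribute $1$ to the index and $1$ to the nullity. Each pair $\pm\xi=\pm(x,y)$ of nonzero points of $\Lambda$ gives two planes
\[
g=a\sin(\langle\xi,z\rangle+c),\qquad f=b\cos(\langle\xi,z\rangle+c),\qquad c\in\{0,\pi/2\}.
\]
These planes and the constants form a complete decomposition, orthogonal both in $L^2$ and for $H$. On each plane $H$ is a positive multiple of
\[
\tfrac12(L^2+L+2x^2)\,a^2+4Lx\,ab+(L^2+2x^2-1)\,b^2,\qquad L=x^2+y^2 .
\]
The first coefficient is positive and the determinant is $\frac12F(x^2,y^2)$. So the plane contributes $1$ to the index if $\xi\in\Omega$, contributes $1$ to the nullity if $\xi\in\partial\Omega$, and contributes nothing otherwise.
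\end{proof}

The only points of $\partial\Omega$ on the $x$-axis are $(\pm1,0)$, and they lie in $\Lambda$. Therefore
\begin{equation}\label{null}
\nul(\varphi)=3+\#\mathcal Z,\qquad \mathcal Z=\{(x,y)\in\Lambda\cap\partial\Omega:y\neq0\}.
\end{equation}
Since $\mathcal Z=-\mathcal Z$, the nullity is odd.

\subsection{Proof of Theorem~\ref{th:nullity}}
We need one known arithmetic fact. The substitution $L=(1-\mathsf x)/2$, $Z=\mathsf y+(\mathsf x+1)/2$ turns $Z^2=D(L)$ into $\mathsf y^2+\mathsf x\mathsf y+\mathsf y=\mathsf x^3-\mathsf x^2-3\mathsf x+3$. This is the curve 26B1 of \cite{Cremona}, whose group of rational points is $\Z/7\Z$. Hence, as shown in \cite{Sif},
\begin{equation}\label{points}
\text{the rational solutions of } Z^2=D(L)\text{ are } (L,Z)=(0,\pm1),\ (1,\pm2),\ (-1,\pm4).
\end{equation}

\begin{lemma}\label{lem:irr}
If $X\in\Q\setminus\{0,\frac12,\frac34,1,2\}$, then the quartic $F(X,\cdot)$ is irreducible over $\Q$.
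\end{lemma}

\begin{proof}
We may use the variable $L$ and the form \eqref{FL}. A rational root gives one of the points \eqref{points}, and then $4X=Z+2L^2-L+1$ gives $X\in\{0,\frac12,1,2\}$.

Suppose next that
\[
F=\big(L^2+\tfrac{1+e}2L+b\big)\big(L^2+\tfrac{1-e}2L+c\big),\qquad e,b,c\in\Q .
\]
Put $w=(e^2-5)/4$ and $\beta=c-b$. Comparing the coefficients of $L^2$, $L$ and $1$ in turn, we get
\[
b+c=w-4X,\qquad 8X=e\beta+w+2,\qquad \beta^2=w^2-8X(w-1).
\]
Eliminating $X$ gives $\beta^2+(w-1)e\beta+w-2=0$. Since $e^2=4w+5$, completing the square yields
\[
\Big(\beta+\frac{(w-1)e}2\Big)^2=\frac{4w^3-3w^2-10w+13}4=D\Big(\frac{1-w}2\Big).
\]
By \eqref{points}, $w\in\{1,-1,3\}$. If $w=3$, then $e^2=17$, which is impossible. If $w=1$, then $e^2=9$ and $\beta^2=1$, so $X\in\{0,\frac34\}$. If $w=-1$, then $e^2=1$ and $e\beta\in\{-1,3\}$, so $X\in\{0,\frac12\}$.
\end{proof}

\begin{lemma}\label{lem:unique}
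Let $(x_1,y_1),(x_2,y_2)\in\partial\Omega$ with $x_1,x_2\in\Q$, $y_1y_2\neq0$ and $y_2^2/y_1^2\in\Q$. Then $x_1^2=x_2^2$ and $y_1^2=y_2^2$. Moreover, if $x_1=0$ then $y_1^2=1$, and otherwise $y_1^2$ has degree $3$ or $4$ over $\Q$.
\end{lemma}

\begin{proof}
Put $X_i=x_i^2$ and $Y_i=y_i^2>0$. The numbers $\frac12,\frac34,2$ are not rational squares, so there are three possibilities:
\begin{itemize}
\item $X_i=0$, and then $Y_i=1$;
\item $X_i=1$, and then $Y_i=\nu_1$, the only positive root of the irreducible cubic $Y^3+5Y^2+4Y-2$;
\item $X_i\notin\{0,1\}$, and then $Y_i$ has minimal polynomial $F(X_i,\cdot)$, by Lemma~\ref{lem:irr}.
\end{itemize}
As $t=Y_2/Y_1$ is rational, $Y_1$ and $Y_2$ have the same degree. If it is $1$ or $3$, we are done. If it is $4$, then $F(X_2,tY)=t^4F(X_1,Y)$ identically in $Y$. By \eqref{FY},
\[
4X_2+1=t(4X_1+1),\qquad 6X_2^2-X_2-1=t^2(6X_1^2-X_1-1).
\]
So the function $(6X^2-X-1)/(4X+1)^2$ takes the same value at $X_1$ and $X_2$. Its derivative $(16X+7)/(4X+1)^3$ is positive for $X\geq0$. Hence $X_1=X_2$ and $t=1$.
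\end{proof}

Now let $\Lambda=\frac1k\Z\times\frac1{kr}\Z$. Lemma~\ref{lem:unique} applies to any two points of $\mathcal Z$, and $\mathcal Z$ is symmetric in both axes. So $\mathcal Z$ is empty, or equals $\{(0,\pm1)\}$, or consists of four points $(\pm\frac mk,\pm\frac n{kr})$ with $m,n\in\N^*$. The second alternative holds exactly when $kr\in\N^*$. In the third, $n^2/(kr)^2$ has degree $3$ or $4$, and so does $r^2$. The theorem follows from \eqref{null}. \qed

\subsection{Proof of Theorem~\ref{th:index}}
The domain $\Omega$ is not convex. We must first check that $\partial\Omega$ has no degenerate points other than $(0,\pm1)$ and ordinary inflections.

\begin{lemma}\label{lem:simple}
Every zero of $\omega''$ in $(-1,1)$ is simple.
\end{lemma}

\begin{proof}
Put $\delta=\frac12D'(L)=-12L^2+9L+1$. Let a dot denote the derivative along the vector field $\dot L=Z$, $\dot Z=\delta$, which is tangent to the curve $Z^2=D(L)$. On this curve,
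\[
4\dot X=(4L-1)Z+\delta,\qquad 4\ddot X=Z(4Z+9-24L)+(4L-1)\delta,\qquad \dot Y=Z-\dot X=\tfrac12F_X .
\]
It follows that
\begin{align*}
S&:=4(\dot X\ddot Y-\ddot X\dot Y)=24L^3(3-2L)+24L^2+24L-8-4Z^3,\\
T&:=4(X\dot Y-\dot XY)=4L^3+L+1-(2L^2-1)Z .
\end{align*}
Consider the arc $X=\omega(y)^2$, $Y=y^2$, $0\leq y<1$. On it $\dot Y>0$ by Lemma~\ref{lem:shape}, and the chain rule gives
\[
\omega''(y)=-\frac{W}{4X^{3/2}\,\dot Y^3},\qquad W=2XYS-\dot X\dot YT .
\]
At $y=0$ we have $(L,Z)=(1,2)$ and
\begin{equation}\label{start}
X=\dot X=\dot Y=1,\qquad S=32,\qquad T=4 .
\end{equation}
Thus $\omega''(0)=1$. It remains to show that $\dot W\neq0$ at any point $P$ of the arc where $y>0$ and $W=0$.

We first locate $P$. For fixed $L\in(0,1)$, the expression \eqref{FL} is convex in $X$ and negative at $X=0$ and at $X=L$. Hence $L\geq1$ on the arc. For $L\geq1$ both $D$ and $\delta$ decrease, with $D(1)=4$, $D(7/5)<0$ and $\delta(1)=-2$. So on the arc
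\[
1\leq L<\tfrac75,\qquad |Z|\leq2,\qquad \delta<0 .
\]
This gives $S\geq40-32>0$ and $T\geq4L^3-4L^2+L+3>0$. Therefore $W=0$ forces $\dot X>0$ at $P$, that is, $(4L-1)Z>-\delta$. In particular $Z>0$ at $P$. If $L\geq5/4$, then $Z^2\leq D(5/4)=31/16$, so that
\[
(4L-1)Z<\tfrac{23}5\cdot\tfrac75<\tfrac{13}2=-\delta(\tfrac54)\leq-\delta ,
\]
a contradiction. So $P$ lies on the branch $Z=\sqrt{D(L)}$, $1\leq L<5/4$.

The vector field runs along this branch from the point \eqref{start} towards $P$. On the branch $0<Z\leq2$ and $-\frac{13}2<\delta<0$. Hence $\ddot X<0$, and
\begin{align*}
2(\dot Y-\dot X)&=(3-4L)Z-\delta\geq(L-1)(12L-5)\geq0,\\
\dot S&=24Z\big(L^2(9-8L)+2L+1\big)-12Z^2\delta>0,\\
\dot T&=(12L^2+1)Z-4LZ^2-(2L^2-1)\delta<\tfrac{79}2+\tfrac{17}8\cdot\tfrac{13}2<54 .
\end{align*}
Since $\dot X$ decreases and is positive at $P$, it is positive all the way to $P$. By \eqref{start}, at $P$ we have $0<\dot X\leq1$, $X\geq1$ and $S\geq32$. Also
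\[
(\dot X\dot Y)^{\displaystyle\cdot}=\ddot X(\dot Y-\dot X)+\dot X\delta<0 .
\]
Dropping positive terms from $\dot W$, we conclude that at $P$
\[
\dot W>\dot Y\,(2XS-\dot X\dot T)\geq\dot Y\,(64-54)>0 .\qedhere
\]
\end{proof}

Put $\rho=kr$ and $\psi(t)=t-\lfloor t\rfloor-\frac12$. For $a>0$, the number of integers $m$ with $|m|<a$ is $2\lceil a\rceil-1=2a+2\psi(-a)$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:shape},
\begin{equation}\label{split}
\Index(\varphi_{k,r})=2k\sum_{|n|<\rho}\omega(n/\rho)+2\sum_{|n|<\rho}\psi\big(-k\,\omega(n/\rho)\big).
\end{equation}

\smallskip\noindent\textbf{The first sum.}
Extend $\omega$ by zero and put $\widehat\omega(\xi)=\int\omega(y)e^{-2\pi i\xi y}dy$. By \eqref{flatpoint}, near $y=1$ the function $\omega$ has the form $(1-y)^{1/4}h_0(y)+(1-y)^{3/4}h_1(y)$, with $h_0,h_1$ analytic and $h_0(1)=\kappa:=(4/3)^{1/4}$. For $\chi\in C_c^\infty(\R)$ and $b>0$ we have the endpoint expansion \cite[\S2.8]{Erd}
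\[
\int_0^\infty t^{b}\chi(t)e^{i\lambda t}dt=\Gamma(b+1)e^{i\pi(b+1)/2}\chi(0)\lambda^{-b-1}+O(\lambda^{-b-2}),\qquad\lambda\to+\infty .
\]
Applying it at both ends, with a partition of unity, gives
\[
\widehat\omega(\xi)=2\kappa\,\Gamma(\tfrac54)\,(2\pi|\xi|)^{-5/4}\cos\big(2\pi|\xi|-\tfrac{5\pi}8\big)+O(|\xi|^{-7/4}).
\]
Hurwitz's formula \cite[Theorem 12.6]{Ap} states that, for $s>1$ and $0<\theta\leq1$,
\[
\zeta(1-s,\theta)=\frac{2\Gamma(s)}{(2\pi)^s}\sum_{j\geq1}j^{-s}\cos\big(2\pi j\theta-\tfrac{\pi s}2\big).
\]
We use it with $s=5/4$, noting that $\theta\equiv\rho\pmod 1$ and $\widehat\omega(0)=|\Omega|/2$. Poisson summation gives
\begin{equation}\label{first}
\sum_{|n|<\rho}\omega(n/\rho)=\rho\sum_{j\in\Z}\widehat\omega(j\rho)=\tfrac12|\Omega|\rho+2\kappa\,\zeta(-\tfrac14,\theta)\,\rho^{-1/4}+O(\rho^{-3/4}).
\end{equation}

\smallskip\noindent\textbf{The second sum.}
We use van der Corput's estimate (see \cite{Kr,GK}): if $g$ is $C^2$ on an interval $I$ and $0<\lambda\leq|g''|\leq C\lambda$ there, then
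\begin{equation}\label{vdC}
\sum_{n\in I}\psi(g(n))=O_C\big(|I|\lambda^{1/3}+\lambda^{-1/2}+1\big).
\end{equation}
We take $g(t)=-k\omega(t/\rho)$, so that $|g''(t)|=|\omega''(t/\rho)|/(r^2k)$. By \eqref{flatpoint}, $|\omega''|\asymp(1-|y|)^{-7/4}$ near $\pm1$. Hence the set $\mathcal E$ formed by $\pm1$ and the zeros of $\omega''$ is finite. Fix a small $d_0>0$.

The terms with $n/\rho$ within $k^{-1/3}$ of $\mathcal E$ contribute $O(k^{2/3})$ trivially. Those at distance at least $d_0$ from $\mathcal E$ contribute $O(k^{2/3})$ by \eqref{vdC}. We divide the others into dyadic ranges, in which the distance from a point of $\mathcal E$ is comparable to $d$, with $k^{-1/3}\leq d\leq d_0$. Each range has length $O(kd)$.

Near a zero of $\omega''$, Lemma~\ref{lem:simple} gives $\lambda\asymp d/k$. Near $\pm1$ we have $\lambda\asymp d^{-7/4}/k$. The corresponding bounds \eqref{vdC} are
\[
O\big(k^{2/3}d^{4/3}+k^{1/2}d^{-1/2}+1\big)\qquad\text{and}\qquad O\big(k^{2/3}d^{5/12}+k^{1/2}d^{7/8}+1\big).
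\]
Both sum to $O(k^{2/3})$ over the dyadic values of $d$. Together with \eqref{split} and \eqref{first}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{th:flat}}
If $(a,b)$ is any point of $\Lambda$ with $b\neq0$, then
\begin{equation}\label{span}
\Lambda\subset\{(s+ta,\,tb):s,t\in\Q\}.
\end{equation}
In case (i), Lemma~\ref{lem:unique} therefore applies to any two points of $\mathcal Z$. So $\#\mathcal Z\leq4$, and (i) follows from \eqref{null}. For the other parts we need a further lemma.

\begin{lemma}\label{lem:octic}
The polynomial $F(x^2,y^2)$, of degree $8$, is irreducible over $\C$.
\end{lemma}

\begin{proof}
The map $(X,Y)\mapsto(L,Z)$ is a polynomial automorphism and $D$ has odd degree, so $F$ is irreducible by \eqref{FZ}. Let $\mathbb K$ be the function field of the curve $F=0$. Since $F_Y(0,1)\neq0$ and $F_X(1,0)\neq0$, the function $X$ has a simple zero at $(0,1)$ and the function $Y$ has a simple zero at $(1,0)$. Hence none of $X$, $Y$, $XY$ is a square in $\mathbb K$, and $\mathbb K(\sqrt X,\sqrt Y)$ has degree $4$ over $\mathbb K$. The ring $\C[x,y]/(F(x^2,y^2))$ is free over $\C[X,Y]/(F)$ with basis $1,x,y,xy$. So it embeds in this field.
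\end{proof}

Let $\mathcal C\subset\C^2$ be the curve $F(x^2,y^2)=0$.

To prove (ii), suppose that $\nul(\varphi)>5$. Then $\mathcal Z$ contains points $P_1=(a,b)$ and $P_2\neq\pm P_1$. By \eqref{span}, $P_2=G(P_1)$, where $G(x,y)=(s+tx,ty)$ with $s,t\in\Q$, $t\neq0$ and $G\neq\pm\mathrm{id}$. The real locus $\partial\Omega\cup\{0\}$ of $\mathcal C$ is bounded and has the origin as its only isolated point. If $G$ preserved $\mathcal C$, we would therefore have $s=0$ and $t=\pm1$. So $\mathcal C$ and $G^{-1}\mathcal C$ are distinct irreducible curves defined over $\Q$, and their common point $P_1$ has algebraic coordinates. By \eqref{span}, so does every point of $\Lambda$.

To prove (iii), we may assume by (i) that $a\notin\Q$ in \eqref{span}. Choose a field automorphism $\iota$ of $\C$ with $\iota(a)\neq a$. Put $Q(s,t)=F((s+ta)^2,t^2b^2)$, and let $Q^\iota$ be obtained by applying $\iota$ to its coefficients. Both polynomials are irreducible of degree $8$ by Lemma~\ref{lem:octic}. The lowest-order part of $Q$ is
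\[
-3s^2-6a\,st-(3a^2+b^2)t^2 ,
\]
so $Q$ and $Q^\iota$ are not proportional. By B\'ezout's theorem they have at most $64$ common zeros, counted with multiplicity. The origin is a double point of both curves and counts at least $4$ times. The six nonzero roots of
\[
Q(s,0)=Q^\iota(s,0)=s^2(s^2-1)(s^4-2s^2+3)
\]
give six more common zeros with $t=0$. Each point of $\mathcal Z$ gives a rational zero of $Q$ with $t\neq0$, which is also a zero of $Q^\iota$. Thus $\#\mathcal Z\leq54$, and (iii) follows from \eqref{null}. \qed

\subsection{Proof of Theorem~\ref{th:product}}
After a homothety the first factor is the unit sphere, and the eigenvalues of the second are $\nu=R^2\lambda_i$. The map $u$ is the projection onto $\s^p$, so $K=p$. In \eqref{H} we have
\[
\langle du,\nabla V\rangle=\operatorname{div}_{\s^p}V,\qquad du(\nabla f)=\nabla^{\s^p}f,\qquad J=J_0+\Delta_\Sigma .
\]
Here $J_0=\Delta_{\rm Hodge}-2(p-1)$ is the Jacobi operator of the identity of $\s^p$; see \cite{Smith}. Let $\chi$ run through an orthonormal basis of eigenfunctions of $\Sigma$, with eigenvalue $\nu$. The Hodge decomposition on $\s^p$ splits the pairs $(V,f)$ into three types of blocks, orthogonal both in $L^2$ and for $H$.

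\smallskip\noindent\textbf{Case 1:} $f=0$ and $V=\chi U$, where $U$ is a divergence-free eigenfield of $J_0$.

Yano's formula gives $\int\langle J_0U,U\rangle=\frac12\int|\mathcal L_Ug|^2$. So $JV=\sigma V$ with $\sigma\geq0$, and $\sigma=0$ exactly when $\nu=0$ and $U$ is Killing. Since $H=\frac12\sigma(\sigma+p)\|V\|^2$, these blocks contribute $p(p+1)/2$ to the nullity and nothing to the index.

\smallskip\noindent\textbf{Case 2:} $V=0$ and $f=\chi$.

Here $H=(\nu^2-p^2)\|f\|^2$, which is negative if $\nu<p$ and zero if $\nu=p$.

\smallskip\noindent\textbf{Case 3:} $V=a\chi\nabla h$ and $f=b\chi h$, where $h$ is a spherical harmonic of degree $j\geq1$ and norm one.

Put $\mu=j(j+p-1)$, $L=\mu+\nu$ and $\sigma=L-2p+2$. Then $JV=\sigma V$, and
\begin{align*}
H&=(Lb-\mu a)^2+\tfrac\mu2(\sigma a-2b)^2+\tfrac{p\mu}2\sigma a^2-p^2b^2\\
&=\tfrac\mu2(2\mu+\sigma^2+p\sigma)\,a^2-2\mu(L+\sigma)\,ab+(L^2+2\mu-p^2)\,b^2 .
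\end{align*}
The coefficient of $b^2$ is positive, because $L\geq\mu\geq p$. The determinant is $\frac\mu2\mathcal D$, where
\begin{align*}
\mathcal D&=(2\mu+\sigma^2+p\sigma)(L^2+2\mu-p^2)-2\mu(L+\sigma)^2\\
&=(\sigma L-2\mu)^2+p\sigma(L^2-pL+p^2-2p)+2p\mu(\sigma-p).
\end{align*}
If $j\geq2$, then $L\geq\mu\geq2p+2$ and $\sigma\geq4$. Using $p\geq2$, we get
\[
\mathcal D\geq4p\mu(p+2)-2p^2\mu>0,
\]
so $H$ is positive definite on the block. If $j=1$, then $\mu=p$ and
\[
\mathcal D=\big(\nu^2+(4-p)\nu+4\big)\big(\nu^2+2p\nu+2p\big)-8p(\nu+1)^2=\nu\,c_p(\nu).
\]
By Descartes' rule, $c_p$ has exactly one positive root $\nu_p$, and it is negative on $[0,\nu_p)$. So the block has one negative direction if $0<\nu<\nu_p$, has one null direction if $\nu\in\{0,\nu_p\}$, and is positive definite otherwise. There are $p+1$ independent harmonics of degree one.

\smallskip
Adding the three contributions gives the general formulas. Next,
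\[
c_p(p-2)=-2p^2,\qquad c_p(p-1)=p^2-2p-1,\qquad c_2(2)=24 .
\]
Thus $p-2<\nu_p<p-1$ for $p\geq3$, and $1<\nu_2<2$. As $\nu_p$ is an algebraic integer which is not an integer, it is irrational. In particular $\sqrt p/R$ and $\sqrt{\nu_p}/R$ cannot both be integers. The formulas for $\Sigma=\s^1$ follow, since its eigenvalues are $0$ and the numbers $l^2$, $l\in\N^*$, each of the latter occurring twice. \qed

\section{Integrability of the kernel}\label{rigidity}

An element of $\ker I_2$ is \emph{integrable} if it is the derivative of a smooth family of biharmonic maps. For our maps, the rotations of the target give the space of integrable fields
\[
\mathfrak k=\{A\varphi:A\in\mathfrak{so}(p+2)\}.
\]
It has dimension $(p+1)(p+2)/2$, because the image of $\varphi$ spans $\R^{p+2}$. The last section of \cite{MOR} raises the question of integrability and observes that one particular variation in a null direction does not consist of biharmonic maps. This does not exclude other variations in the same direction. The next result excludes all of them, and it applies to every $\varphi_{k,1}$.

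\begin{theorem}\label{th:rigid}
Let $\varphi$ be one of the following maps:
\begin{enumerate}
\item[(a)] $\varphi_{k,r}$, with nullity $3$ or $5$ (here $p=1$);
\item[(b)] $\Phi:\s^p(R)\times\s^1\to\s^{p+1}$, with $p\geq2$ and $\sqrt{\nu_p}/R\notin\N^*$.
\end{enumerate}
Let $0<\beta<1$. Then every biharmonic map sufficiently close to $\varphi$ in $C^{4,\beta}$ has the form $A\circ\varphi$ with $A\in SO(p+2)$. Consequently, the integrable elements of $\ker I_2$ are exactly those of $\mathfrak k$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:rigid}}
We use a Lyapunov--Schmidt argument. By the implicit function theorem, a map near $\varphi$ can be written as $A\circ\exp_\varphi W$, with $A\in SO(p+2)$ and with $W$ small and $L^2$-orthogonal to $\mathfrak k$. It suffices to show that $W=0$ when $\exp_\varphi W$ is biharmonic.

In this chart the Euler--Lagrange operator is a smooth map from $C^{4,\beta}$ to $C^{0,\beta}$, with differential $I_2$ at the origin. Let $\Pi$ be the orthogonal projection onto $\ker I_2$. The Schauder estimate
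\[
\|W\|_{4,\beta}\leq C\big(\|I_2W\|_{0,\beta}+\|\Pi W\|_{L^2}\big)
\]
implies that
\begin{equation}\label{uniq}
\text{two sufficiently small solutions with the same image under $\Pi$ coincide.}
\end{equation}
If $\ker I_2=\mathfrak k$, then $\Pi W=0$ and so $W=0$.

Otherwise, by Theorems~\ref{th:nullity} and \ref{th:product}, the number $l=kr$ in case (a), or $l=\sqrt p/R$ in case (b), is a positive integer. The proofs of those theorems show that
\[
\ker I_2=\mathfrak k\oplus\mathcal K,\qquad
\mathcal K=\operatorname{span}\Big\{\cos l\vartheta\,\frac\partial{\partial\alpha},\ \sin l\vartheta\,\frac\partial{\partial\alpha}\Big\}.
\]
The sum is orthogonal, so $\Pi W\in\mathcal K$.

The group $O(p+1)$ acts on the first factor of the domain. It also acts isometrically on the target, in such a way that $\varphi$ is equivariant. In case (a), the isometry $\gamma\mapsto\pm\gamma+c$ acts on the longitude $w$ of $\s^2$ by $w\mapsto\pm w+kc$. The induced action on sections maps small solutions to small solutions, commutes with $\Pi$ and fixes $\mathcal K$ pointwise. By \eqref{uniq}, $W$ is invariant. The action is transitive on the first factor, and the stabiliser of a point fixes no nonzero vector tangent to the parallel $\alpha=\pi/4$. Therefore $W=f(\vartheta)\,\partial/\partial\alpha$.

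Put $t=l\vartheta$, so that $f$ has period $2\pi l$ in $t$. By \eqref{E2}, the bienergy of $\exp_\varphi W$ is a positive multiple of $\int(f''-\frac12\cos2f)^2dt$. Hence
\[
f^{(4)}+2f''\sin2f+2(f')^2\cos2f-\tfrac14\sin4f=0 ,
\]
that is,
\begin{equation}\label{ode}
f^{(4)}-f+4ff''+2(f')^2+\tfrac83f^3=O\big(\|f\|_{C^2}^4\big).
\end{equation}
After a translation in $t$ we have $f=\varepsilon\cos t+v$, with $v$ orthogonal to $\cos t$ and $\sin t$. On such functions the operator $d^4/dt^4-1$ is invertible. So $\|v\|_{C^4}\leq C\|f\|_{C^2}^2$, and since $f$ is small, $v=O(\varepsilon^2)$ in $C^4$.

Substituting in \eqref{ode} gives $v^{(4)}-v=\varepsilon^2(1+3\cos2t)+O(\varepsilon^3)$. Thus
\[
v=\varepsilon^2f_2+O(\varepsilon^3),\qquad f_2=-1+\tfrac15\cos2t .
\]
Now take the Fourier coefficient of $\cos t$ in \eqref{ode}. The linear terms and the terms of order $\varepsilon^2$ contribute nothing. With $f_1=\cos t$, the terms of order $\varepsilon^3$ are
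\[
4f_1f_2''+4f_2f_1''+4f_1'f_2'+\tfrac83f_1^3 ,
\]
and they contribute $-\frac85+\frac{18}5+\frac45+2=\frac{24}5$. Therefore $\frac{24}5\varepsilon^3+O(\varepsilon^4)=0$. This forces $\varepsilon=0$, and then $W=0$.

Finally, a smooth family of biharmonic maps through $\varphi$ is locally of the form $A_s\circ\varphi$. The matrix $A_s$ depends smoothly on $s$, because the image of $\varphi$ spans $\R^{p+2}$. So the derivative of the family lies in $\mathfrak k$. \qed

\subsection{Further developments}
Two questions are left open here. The first is whether $\nul(\varphi)\leq7$ on every flat $2$-torus. By Theorem~\ref{th:flat}, only countably many lattices remain, namely the algebraic ones for which the gradient lines of $u$ are not closed. For these we have proved only the bound $57$.

The second is whether Theorem~\ref{th:rigid} also holds at the countably many radii which it excludes. There the additional null fields depend on both factors of the domain, and the reduction to an ordinary differential equation used above does not apply.

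\begin{thebibliography}{99}

\bibitem{Ap} T.~M.~Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.

\bibitem{CdV} Y.~Colin de Verdi\`ere, Nombre de points entiers dans une famille homoth\'etique de domaines de $\R^n$, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 10 (1977), 559--575.

\bibitem{Cremona} J.~E.~Cremona, \emph{Algorithms for Modular Elliptic Curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Erd} A.~Erd\'elyi, \emph{Asymptotic Expansions}, Dover, 1956.

\bibitem{GK} S.~W.~Graham and G.~Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{Jiang} G.~Y.~Jiang, 2-harmonic maps and their first and second variational formulas, \emph{Chinese Ann. Math. Ser. A} 7 (1986), 389--402.

\bibitem{Kr} E.~Kr\"atzel, \emph{Lattice Points}, Kluwer, 1988.

\bibitem{LO} E.~Loubeau and C.~Oniciuc, The index of biharmonic maps in spheres, \emph{Compos. Math.} 141 (2005), 729--745.

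\bibitem{MOR} S.~Montaldo, C.~Oniciuc and A.~Ratto, Index and nullity of proper biharmonic maps in spheres, arXiv:1902.01621.

\bibitem{MOR2} S.~Montaldo, C.~Oniciuc and A.~Ratto, On the second variation of the biharmonic Clifford torus in $\s^4$, arXiv:2201.10415.

\bibitem{Randol} B.~Randol, A lattice-point problem, \emph{Trans. Amer. Math. Soc.} 121 (1966), 257--268.

\bibitem{Sif} A.~Siffert, The nullity of a family of proper biharmonic maps via elliptic curves, arXiv:2607.16014.

\bibitem{Smith} R.~T.~Smith, The second variation formula for harmonic mappings, \emph{Proc. Amer. Math. Soc.} 47 (1975), 229--236.

\end{thebibliography}

\end{document}
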